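# Efimov Effect and Universal Clusters with Arbitrarily Many Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that resonant two-body $s$-wave forces in three dimensions can produce an Efimov effect among arbitrarily many particles while every subsystem stays non-Efimovian. The system consists of $N$ heavy fermions and a light atom. They resonate in an entangled internal state, which multiplies the exchange amplitude by a weight $w$. For small $w$ there is a window of mass ratios with a pure $N$+1-body Efimov effect for at least one $N$ between 5 and 10, and for every sufficiently large $N$. The thresholds scale as $w^{-2}$ at fixed $N$, and their infimum over $N$ scales as $w^{-5/3}$. Below all of them we find universal clusters of arbitrarily large size. Such large clusters also exist in the ordinary spinless mixture at negative effective range and large mass ratio.

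---

A light atom of mass $m$ hopping between fermions of mass $M$ pulls them together against the Pauli pressure. At resonance the two effects scale in the same way, and the outcome is decided by $\alpha=M/m$. Two fermions become Efimovian at $\alpha_c(2,1)=13.607$ [1] and three at $13.384$ [2]. Bazak and Petrov [3] found that four do so at $13.279(2)$, which opens a window with a pure five-body Efimov effect. They also found a universal pentamer, following the trimer [4] and tetramer [5].

How far can such a series go? The pentamer fills the $p$ shell [3], and calculations for the 5+1 system at $\alpha\le12$ show no sign of a further Efimov effect [6]. For general $N$, stability is known for $m/M\ge0.36$ [7]. Large clusters bind in one and two dimensions [8], but without an Efimov effect. To our knowledge, five is the largest number of particles for which resonant pair forces have been found to give a pure Efimov effect.

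In this Letter we show that there is no upper limit. We let the resonance occur in an entangled internal state of the heavy-light pair, which embeds the problem of Ref. [3] in a one-parameter family. At large mass ratio the family reduces to a Coulomb exchange problem. We prove that in this problem an additional fermion strictly increases the binding once $N$ is large. All derivations are analytic and are given in the Supplemental Material.

Let the heavy atoms have internal states $\uparrow,\downarrow$ and the light atom $\Uparrow,\Downarrow$. The heavy-light interaction, with scattering length $a$ and effective range $r_0\le0$, acts only in the state
$$|\chi\rangle=\sqrt w\,|{\uparrow\Downarrow}\rangle+\sqrt{1-w}\,|{\downarrow\Uparrow}\rangle,$$
whose two components are degenerate. Projecting the contact condition on $|\chi\rangle$ leaves the diagonal term of the Skorniakov–Ter-Martirosian (STM) equation [3,9] unchanged. In the exchange term the light atom changes partner. The overlap of the two pair states is then $\mathrm{tr}_{\rm light}|\chi\rangle\langle\chi|=\mathrm{diag}(w,1-w)$, acting on the spectator.

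We consider the sector containing $N$ atoms $\uparrow$ and one atom $\Downarrow$, in which all spectators are $\uparrow$. Removing a $\uparrow$ atom leaves a system of the same kind, and removing a $\downarrow$ atom leaves free atoms. A singlet resonance between $n$-component atoms gives the same equation with $w=1/n$. Spin recoupling factors are familiar in the three-body problem [10], and the factor $1/n$ underlies large-flavor expansions [11].

At energy $E=-\hbar^2k^2/2\mu$, with $\mu$ the reduced mass, the STM equation for the antisymmetric function $F(\mathbf q_1,\dots,\mathbf q_{N-1})$ is
$$T_N(k)F=0,\qquad T_N(k)=\kappa-\frac{r_0\kappa^2}{2}-\frac1a+wG,\qquad G=\sum_{i=1}^{N-1}G_i,\tag{1}$$
where
$$G_iF=\int\frac{d^3q_N}{2\pi^2}\frac{F(\mathbf q_i\to\mathbf q_N)}{D},$$
$$D=k^2+(1-b)\sum_{l=1}^Nq_l^2+b\Big(\sum_{l=1}^N\mathbf q_l\Big)^2=\kappa^2+(\mathbf q_N+b\mathbf p)^2 .$$
Here $b=\alpha/(1+\alpha)$, $\mathbf p=\sum_{l<N}\mathbf q_l$, $Q^2=\sum_{l<N}q_l^2$, and $\kappa^2=k^2+(1-b)(Q^2+bp^2)$. For $w=1$ this is Eq. (1) of Ref. [3]. We assume $\alpha\ge1$.

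Let $\Lambda_N(\alpha)$ be the supremum of $-\langle G\rangle/\langle\kappa\rangle$ at $k=0$. We show that for $w<1$ the condition
$$w\max_{N'<N}\Lambda_{N'}<1<w\Lambda_N\tag{2}$$
implies a pure $N$+1-body Efimov effect at $a=\infty$, in the following sense:

- No subsystem has a bound state.
- For $k=r_0=0$, Eq. (1) has a solution $F=Q^{-3N/2+1+is_0}f(\hat{\mathbf Q})$ with real $s_0\ne0$. This is the criterion used in Refs. [2,3].
- For every $r_0<0$ there are infinitely many $N$+1-body bound states. The number below $E$ lies between two positive multiples of $\ln(1/|E|)$ as $E\to0^-$.

To locate the windows (2) we introduce the Coulomb exchange problem. Let $\phi_i(\mathbf R_1,\dots,\mathbf R_N)$ be the amplitude for the light atom to sit on heavy atom $i$. It is antisymmetric under simultaneous permutations of the coordinates and the index. Define
$$(V\phi)_i=\sum_{j\ne i}\frac{\phi_j}{R_{ij}},\qquad \beta_N=\sup\frac{\langle V\rangle}{\langle P\rangle},\qquad\gamma_N=\sup\frac{\langle V\rangle}{\langle P^2\rangle^{1/2}},\tag{3}$$
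where $P=(-\sum_l\nabla_l^2)^{1/2}$ and $\|\phi\|=1$. Both sequences are nondecreasing, and $\gamma_N\le\beta_N$ are of order $N^{1/6}$. The link to Eq. (1) is
$$|\Lambda_N-\beta_N\sqrt\alpha|\le C_0N,\tag{4}$$
with an absolute constant $C_0$.

Our central result is that the two sequences keep increasing after the $p$ shell is closed. First,
$$\beta_4\le\frac{\sqrt6}{\pi}<0.7797,\qquad\gamma_{10}\ge\frac{11}{\sqrt{57\pi}}>0.8220.\tag{5}$$
Second, there are constants $c>0$ and $N_0$ such that
$$\frac{\beta_{N+1}}{\beta_N}\ge1+\frac cN,\qquad\frac{\gamma_{N+1}}{\gamma_N}\ge1+\frac cN\qquad(N\ge N_0).\tag{6}$$
Each sequence therefore makes a strict step at some $N\in\{5,\dots,10\}$ and at every $N>N_0$.

We first apply this to the Efimov thresholds. By Eq. (4), condition (2) holds whenever
$$\frac{1+C_0Nw}{\beta_N}<w\sqrt{\frac Mm}<\frac{1-C_0Nw}{\beta_{N-1}}.\tag{7}$$
At every strict step of $\beta_N$ this window is nonempty for small $w$. **A pure $N$+1-body Efimov effect thus exists for some $N$ between 5 and 10 and for every $N>N_0$.** At a fixed small $w$, every $N$ from $N_0+1$ up to a constant times $w^{-1/2}$ has its own window. As an explicit case, for each $M/m\ge4\times10^5$ there is an interval of $w$ with a pure effect involving between six and eleven particles.

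The thresholds $\alpha_c(N,1)=\inf\{\alpha\ge1:w\Lambda_N>1\}$ obey
$$\alpha_c(N,1)=\frac{1+O(Nw)}{\beta_N^2w^2},\qquad c\,w^{-5/3}\le\inf_N\alpha_c(N,1)\le C\,w^{-5/3}\tag{8}$$
for small $w$. The second relation follows because $\sup_N\Lambda_N$ is of exact order $\alpha^{3/5}$. Many fermions thus become Efimovian at a parametrically smaller mass ratio than any fixed number of them.

We now turn to bound clusters, which appear at every strict step of $\gamma_N$ in two regimes. In the first, $r_0=0$, $a>0$, and $w\to0$ with $w^{-1}\ll\alpha\ll w^{-2}$. There is then a universal $N$+1-mer below all breakup thresholds. Its energy in units of the dimer energy is
$$E_{N+1}/E_2=1+\gamma_N^2w^2\alpha\,[1+o(1)].\tag{9}$$
This regime includes the range $w^{-1}\ll\alpha\ll w^{-5/3}$, where no number of fermions is Efimovian.

The second regime is the spinless mixture itself, $w=1$, at fixed $1/a$ and $r_0<0$. For $\alpha\to\infty$ the $N$+1-mer is bound, with
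$$E_{N+1}=-\frac{\hbar^2\gamma_N^2}{2\mu r_0^2}\,\alpha\,[1+O(\alpha^{-1/2})].\tag{10}$$
This extends the hydrogenlike ground-state trimer of Castin and Tignone [12] to arbitrarily large clusters.

These results have a simple interpretation. At small $w$ the threshold mass ratio is large, and the light atom spreads far beyond the heavy cluster with a $1/R$ tail. An extra fermion in this tail feels a $1/R^2$ attraction in a region that is almost free of Pauli blocking, so closing a shell does not stop the growth. Zhislin's proof of atomic binding uses a Coulomb tail in a similar way [13].

Our estimates are crude. They give no value for $N_0$, do not identify the step between 5 and 10, and require mass ratios far above those of atomic mixtures. They also leave open whether the spinless mixture has a six-body Efimov effect. Solving Eq. (1) numerically as a function of $w$ would show where the series first extends beyond five particles.

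---

## SUPPLEMENTAL MATERIAL

Below, $c$ and $C$ denote positive constants that may change from line to line. In the first four sections they are independent of $N$, $\alpha$, and $w$. Operator inequalities are meant as quadratic forms.

### Reduction to the Coulomb problem

Let $\mathbf x_i$, conjugate to $\mathbf q_i$, be the position of atom $i$ relative to the pair, and set
$$V_iF=-\int\frac{d^3t}{2\pi^2}\frac{F(\mathbf q_i\to\mathbf t)}{(\mathbf t+\mathbf p)^2}.$$
In real space $-V_i$ interchanges atom $i$ with the pair and multiplies by $1/x_i$. Identifying $F$ with $\phi_N$ at zero total momentum gives $\sum_iV_i=V$ and $P^2=Q^2+p^2$. The center-of-mass motion does not affect the suprema (3), since its kinetic energy is nonnegative and can be made arbitrarily small. Hardy's inequality gives $\|V_iF\|\le2\|QF\|$.

Fix all momenta except $\mathbf q_i$, write $f(\mathbf t)=F(\mathbf q_i\to\mathbf t)$, and define
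$$H(\mathbf v,h)=\int\frac{d^3t}{2\pi^2}\frac{f(\mathbf t)}{(\mathbf t-\mathbf v)^2+h^2}.$$
Then $(G_i+V_i)F=H(-b\mathbf p,\kappa)-H(-\mathbf p,0)$. The kernel is the Fourier transform of $e^{-hx}/x$. Hence $\|\nabla H(\cdot,0)\|=\|f\|$, and $-\partial_hH$ is the Poisson semigroup applied to $f$.

We use the maximal ergodic theorem [14]: for a positive semigroup that contracts $L^1$ and $L^\infty$, the supremum $f^*$ of the moduli of the time averages of $f$ obeys $\|f^*\|_2\le2\|f\|_2$. Since $(1-b)p\le\kappa/\sqrt\alpha$,
$$\frac{|(G_i+V_i)F|}{\kappa}\le f^*(-b\mathbf p)+\frac{\alpha^{-1/2}}{1-b}\int_b^1|\nabla H(-\theta\mathbf p,0)|\,d\theta .$$
Taking $L^2$ norms gives
$$\|\kappa^{-1}(G_i+V_i)\|\le C_\alpha\equiv b^{-3/2}(2+\alpha^{-1/2}).$$
In particular, $\kappa^{-1}G$ and its adjoint $G\kappa^{-1}$ are bounded. Interpolating between $\kappa^{-1}(G_i+V_i)$ and its adjoint gives the first of the bounds
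$$|\langle G+V\rangle|\le C_\alpha(N-1)\langle\kappa\rangle,\qquad b\le\frac{\kappa}{\sqrt{k^2+P^2/\alpha}}\le1.\tag{S1}$$
The second follows from the definition of $\kappa$. Therefore
$$\beta_N\sqrt\alpha-C_\alpha(N-1)\le\Lambda_N\le\beta_N\sqrt\alpha/b+C_\alpha(N-1).\tag{S2}$$
With $\beta_N\le CN^{1/6}$, proved next, this is Eq. (4).

### Bounds from Fermi statistics

Let $r_{i,n}$ be the distance from atom $i$ to its $n$th nearest neighbor, and let $K_i=\max_n n^{5/6}/r_{i,n}$. On scalar functions that are antisymmetric in all atoms other than $i$ and $j$, such as $\phi_j$, we claim
$$K_i^2\le-C\sum_{l\ne i}\nabla_l^2.\tag{S3}$$

Fix $\mathbf R_i$, and let $n_s$ count the atoms in the shell $2^s\le|\mathbf R-\mathbf R_i|<2^{s+1}$. As in Ref. [15], we impose Neumann conditions on the shells. Filling the Neumann levels bounds the kinetic energy below by $c\sum_s4^{-s}(n_s-2)_+^{5/3}$. Hardy's inequality bounds it below by $c\sum_s4^{-s}n_s$. It therefore controls $Z=\sum_s4^{-s}n_s^{5/3}$. Summing $n_s\le(4^sZ)^{3/5}$ shows that at most $C(r^2Z)^{3/5}$ other atoms lie within distance $r$. Thus $K_i^2\le CZ$, which proves (S3).

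By operator monotonicity, (S3) can be raised to any power between 0 and 1. In particular $K_i\le CP$.

For a kernel $v(R)$, write $[v]=\int\sum_{i\ne j}\phi_i^*v(R_{ij})\phi_j$. Then
$$|[v]|\le\int\sum_i|\phi_i|^2\sum_{j\ne i}|v(R_{ij})|,\qquad\sum_{l\le n}\frac1{r_{i,l}}\le6n^{1/6}K_i.\tag{S4}$$
These give $\beta_N\le CN^{1/6}$. Conversely, take $\phi_i=\psi/\sqrt N$, with $\psi$ the Dirichlet Fermi sea in a unit cube. It has $\langle V\rangle\ge(N-1)/\sqrt3$ and $\langle P^2\rangle\le CN^{5/3}$, so $\gamma_N\ge cN^{1/6}$.

Choosing $N$ to be a small multiple of $\alpha^{3/5}$ in Eq. (4) now gives $\sup_N\Lambda_N\ge c\alpha^{3/5}$ for large $\alpha$.

For the matching upper bound, let $\mathbf s$ and $\mathbf t$ be $\mathbf q_i$ and $\mathbf q_N$, each shifted by $b/(1+b)$ times the sum of the other momenta. Let $\kappa'$ be $\kappa$ with $\mathbf q_i\to\mathbf q_N$. Then
$$2D=\kappa^2+\kappa'^2+(\mathbf t+b\mathbf s)^2+(\mathbf s+b\mathbf t)^2 .$$
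Insert $1/D=\int_0^\infty e^{-\tau D}d\tau$. In the variable $\mathbf x_i$ the last two terms give, up to a phase, a positive symmetric Gaussian kernel. Its row integral is at most $(2\pi/\tau)^{3/2}e^{-x_i^2/4\tau}$. Moreover,
$$\sum_ie^{-x_i^2/4\tau}\le\sum_{n\ge1}e^{-n^{5/3}/4\tau K_N^2}\le C(\tau K_N^2)^{3/5}\le C(\tau Q^2)^{3/5}.$$
The Schur test and $Q^2\le2\alpha\kappa^2$ yield
$$-G\le C\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,e^{-\tau\kappa^2}(\alpha\tau\kappa^2)^{3/5}\le C\alpha^{3/5}\kappa$$
for every $N$. This completes the proof of Eq. (8).

### Four and ten fermions

We use the following diagonalization [16]. In $d$ dimensions, with radius $\rho$ and momentum $Q$, the operator $Q^{-1/2}\rho^{-1}Q^{-1/2}$ multiplies $Q^{-d/2+is}Y_\ell(\hat{\mathbf Q})$ by
$$m_\ell(s)=\frac12\left|\frac{\Gamma[(2\ell+d-1)/4+is/2]}{\Gamma[(2\ell+d+1)/4+is/2]}\right|^2.\tag{S5}$$
This is maximal at $s=0$ and decreases with $\ell$. On odd functions in three dimensions it gives $1/\rho\le(2/\pi)Q$.

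For each pair we have $2\,\mathrm{Re}\,\phi_i^*\phi_j\le|\phi_i+\phi_j|^2/2$, and $\phi_i+\phi_j$ is odd in $\mathbf R_i-\mathbf R_j$. The conjugate momentum is $(\mathbf k_i-\mathbf k_j)/2$. Hence
$$\langle V\rangle\le\frac1{2\pi}\int\sum_{i<j}|\mathbf k_i-\mathbf k_j|\,(c_i+c_j)^2,\qquad c_i=|\hat\phi_i|.$$

For $N=4$ we have $\sum_{i<j}|\mathbf k_i-\mathbf k_j|^2\le4P^2$. The six sums $c_i+c_j$ equal $z_0\pm z_l$ with $l=1,2,3$, where $z$ is the orthogonal Hadamard transform of $c$. Thus
$$\sum_{i<j}(c_i+c_j)^4=6z_0^4+12z_0^2\sum_lz_l^2+2\sum_lz_l^4\le6\Big(\sum_ic_i^2\Big)^2.$$
The Cauchy–Schwarz inequality now gives $\beta_4\le\sqrt6/\pi$.

For $N=10$ take $\phi_i=\psi/\sqrt{10}$, where $\psi$ fills the three lowest shells of an oscillator of unit length. Removing the center of mass leaves $\langle P^2\rangle=30-3/2=57/2$. The one-body density matrix is
$$\pi^{-3/2}e^{-(R^2+R'^2)/2}\left[\tfrac52+2(\mathbf R\cdot\mathbf R')^2-|\mathbf R-\mathbf R'|^2\right].$$
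Put $\boldsymbol\xi=(\mathbf R-\mathbf R')/\sqrt2$ and integrate the pair density over $(\mathbf R+\mathbf R')/\sqrt2$. The direct and exchange parts are $\pi^{-3/2}e^{-\xi^2}$ times, respectively,
$$\tfrac{1945}{64}+\tfrac{135}8\xi^2+\tfrac{49}8\xi^4+\tfrac12\xi^6+\tfrac14\xi^8,\qquad
\tfrac{1945}{64}-\tfrac{305}8\xi^2+\tfrac{145}8\xi^4-\tfrac72\xi^6+\tfrac14\xi^8 .$$
They integrate to 100 and 10, as they must. The difference of the polynomials is $55\xi^2-12\xi^4+4\xi^6$, and the Gaussian average of $\xi^{2n-1}$ is $2\,n!/\sqrt\pi$. Therefore
$$\langle V\rangle=\frac1{10\sqrt2}\,\frac2{\sqrt\pi}\,(55-24+24)=\frac{11}{\sqrt{2\pi}},$$
which proves Eq. (5).

For $\alpha\ge4\times10^5$ we have $C_\alpha<2.002$, and Eq. (S2) gives
$$\Lambda_{10}-\max_{N'\le4}\Lambda_{N'}>0.042\sqrt\alpha-24.1>0 .$$
The first $N$ with $\Lambda_N>\max_{N'\le4}\Lambda_{N'}$ thus lies between 5 and 10. It satisfies (2) on an interval of $w$.

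### Adding one fermion

We prove both inequalities in Eq. (6) together. Extend $\phi$ to a function $\Phi$ of an auxiliary variable $z\ge0$, with the same permutation symmetry and $\Phi|_{z=0}=\phi$. Put
$$\mathcal T[\Phi]=\int_{z>0}|\nabla\Phi|^2,$$
where the gradient includes $\partial_z$. The infimum over all extensions is $\langle\phi|P|\phi\rangle$. The infimum over the products $\phi e^{-\nu z}$ is $\|\phi\|\|P\phi\|$.

Let $\beta$ stand for $\beta_N$ in the first class of extensions and for $\gamma_N$ in the second. It is the smallest constant for which
$$\mathcal E[\Phi]=\mathcal T[\Phi]-[1/R]/\beta\ge0$$
on the class. Every operation below preserves both classes. For real, symmetric, Lipschitz functions of the $\mathbf R_i$ with $\sum_s\zeta_s^2=1$, the localization formula [17] reads
$$\sum_s\mathcal E[\zeta_s\Phi]=\mathcal E[\Phi]+\int\sum_s|\nabla\zeta_s|^2|\Phi|^2.\tag{S6}$$
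The same formula holds for $\mathcal T$. We take $N$ large throughout.

*Fixing the size.* Let $n=\lceil\epsilon N\rceil$, with a small constant $\epsilon$ chosen below, and let $r_*=\min_ir_{i,n}$. This symmetric function has $|\nabla r_*|\le\sqrt2$. At least $n$ atoms satisfy $r_{i,n}\le2r_*$, and hence $K_i\ge n^{5/6}/2r_*$. Summing (S3) and its square root over $i$ gives
$$\int\frac{|\Phi|^2}{r_*^2}\le C_\epsilon N^{-5/3}\mathcal T,\qquad\int\frac{|\phi|^2}{r_*}\le C_\epsilon N^{-5/6}\mathcal T.\tag{S7}$$

Start from a state with $\mathcal E\le N^{-5/3}\mathcal T$, and apply (S6) with a dyadic partition in $r_*$. By (S7), one nonzero piece has $\mathcal E\le C_\epsilon N^{-5/3}\mathcal T$. Call it $\Phi$, rescale so that $1\le r_*\le4$ on its support, and normalize $\|\phi\|=1$.

Define $Y(u)=[e^{-uR}/R]$. Neighbors beyond the $n$th lie at distance at least 1, so (S4) gives
$$|Y(u)|\le C_1n^{1/6}\mathcal T+Ne^{-u},$$
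with $C_1$ independent of $\epsilon$. Since $\beta\ge cN^{1/6}$, we can fix $\epsilon$ so that $C_1n^{1/6}\le\beta/4$. Then $Y(0)\ge3\beta\mathcal T/4$ implies $\beta\mathcal T\le2N$. Together with (S7), we have
$$cN\le\beta\mathcal T\le2N,\qquad\mathcal E[\Phi]+\|\Phi\|^2\le CN^{-5/3}\mathcal T.\tag{S8}$$
There is consequently a constant $u_0\ge1$ with $Y(u_0)\le\beta\mathcal T/2$.

*The tail of the light atom.* We must rule out that the amplitudes $\phi_i$ cancel at large distances. Apply $\mathcal E\ge0$ to the state with components $e^{i\mathbf v\cdot\mathbf R_i}\Phi_i$, and average over $\mathbf v$ with density proportional to $(v^2+u^2)^{-3}$. This density has characteristic function $(1+uR)e^{-uR}$ and second moment $3u^2$. For $0<u\le u_0$ we obtain
$$Y(u)-uY'(u)\le Y_*\equiv\beta(\mathcal T+3u_0^2\|\Phi\|^2).\tag{S9}$$
Hence $(Y_*-Y(u))/u$ is nonincreasing. Comparison with $u=u_0$ gives $Y_*-Y(u)\ge cuN$. Also $Y_*-Y(0)\le CN^{-2/3}$ by (S8).

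Let $L=1/u\ge1$ and $\eta(\mathbf R)=e^{-R/L}/8\pi L^3$. The Coulomb potential of this unit charge is
$$v_L(R)=\frac{1-(1+uR/2)e^{-uR}}{R}.$$
By (S9),
$$[v_L]=Y(0)-\tfrac12Y(u)-\tfrac12\{Y(u)-uY'(u)\}\ge cN/L-CN^{-2/3}.$$
Define $U(\mathbf y)=\sum_i\phi_i/|\mathbf y-\mathbf R_i|$. Adding the positive terms $i=j$ to $[v_L]$ gives
$$\iint\sum_l\phi_l^*\,\eta(\mathbf y-\mathbf R_l)\,U(\mathbf y)\ge c_2N/L\tag{S10}$$
for any fixed $L\ge1$ and large $N$, with $c_2$ independent of $L$. The double integral runs over $\mathbf y$ and all $\mathbf R_i$.

*Finding an empty place.* Put $h=ALN^{-1/3}$, with a constant $A\ge1$ chosen below. Let $\chi_{\mathbf y}=\sin\theta$, where $\theta$ rises linearly from 0 to $\pi/2$ as $\min_j|\mathbf y-\mathbf R_j|$ goes from $h$ to $2h$, and is constant otherwise. Let $\pi_L$ be the probability that $\chi_{\mathbf y}\ne1$ in the distribution $\sum_l|\phi_l|^2\eta(\mathbf y-\mathbf R_l)$.

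Take $0<\delta<1$ and $N$ so large that $2h\le\delta L$. The atoms within $\delta L$ of atom $l$ exclude a region of $\eta$-measure at most $C\delta^3$. Each other atom $j$ excludes measure at most $C(A^3/N)e^{-R_{lj}/L}$. For any $R$, the sum of $e^{-R/L}$ over dyadic $L<R/\delta$ is at most $C\ln(2/\delta)$. Hence one of the values $L=2,4,\dots,2^{s_1}$ has
$$\pi_L\le C\delta^3+CA^3\ln(2/\delta)/s_1.\tag{S11}$$
For any $A$, we can make this as small as we wish by choosing $\delta$ and then $s_1$, both independent of $N$.

Define
$$\omega_{\mathbf y}^2=\frac1N\sum_l\eta(\mathbf y-\mathbf R_l),\qquad W_{\mathbf y}=\sum_i|\mathbf y-\mathbf R_i|^{-2}.$$
These satisfy
$$\int\omega_{\mathbf y}^2\,d^3y=1,\qquad|\nabla\omega_{\mathbf y}|\le\frac{\omega_{\mathbf y}}{2L},\qquad\int\omega_{\mathbf y}^2W_{\mathbf y}\,d^3y\le\frac{CN}{L^2},\tag{S12}$$
and $|U|^2\le W_{\mathbf y}|\phi|^2$. Let $J=\iint\omega_{\mathbf y}^2\chi_{\mathbf y}^2|U|^2$. Insert $1=\chi_{\mathbf y}+(1-\chi_{\mathbf y})$ in (S10) and apply Cauchy–Schwarz to each part:
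$$c_2N/L\le\sqrt{NJ}+C\sqrt{\pi_L}\,N/L .$$
With $\pi_L$ small enough,
$$J\ge c_2^2N/4L^2.\tag{S13}$$
The constant here does not depend on $A$.

*The trial state.* For a parameter $t>0$, set
$$\Psi=\omega_{\mathbf y}\chi_{\mathbf y}\Phi,\qquad\Theta=t\sum_i\frac{\Psi_i}{|\mathbf y-\mathbf R_i|}.$$
The scalar $\Theta$ is fully antisymmetric. Let $f$ be a normalized radial orbital supported within radius $h$, with $\|\nabla f\|^2\le C/h^2$. For $N+1$ heavy atoms, take the vector
$$f(\mathbf R_{N+1}-\mathbf y)\,(\Psi_1,\dots,\Psi_N,\Theta),$$
antisymmetrize over the choice of the atom in $f$, and divide by $\sqrt{N+1}$.

In each term that atom is the only one within $h$ of $\mathbf y$, so the terms have disjoint supports. Using Newton's theorem for the average over $|f|^2$, the new state has exactly
$$\mathcal E'=\mathcal E[\Psi]+\mathcal T[\Theta]+\|\nabla f\|^2(\|\Psi\|^2+\|\Theta\|^2)-\frac{2t}\beta\int\omega_{\mathbf y}^2\chi_{\mathbf y}^2|U|^2,$$
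where $\mathcal E'$ is evaluated with the old constant $\beta$.

We now integrate over $\mathbf y$. Apply (S6) to the continuous partition $\omega_{\mathbf y}$ and then to $(\sin\theta,\cos\theta)$, and drop the nonnegative cosine term. Since $h\le L$,
$$\int\mathcal E[\Psi]\,d^3y\le\mathcal E[\Phi]+Ch^{-2}\|\Phi\|^2 .$$
All distances $|\mathbf y-\mathbf R_i|$ are at least $h$ on the support of $\Psi$. Therefore
$$|\nabla\Theta|^2+h^{-2}|\Theta|^2\le Ct^2\omega_{\mathbf y}^2W_{\mathbf y}\,(|\nabla\Phi|^2+h^{-2}|\Phi|^2).$$
By (S8) and (S13), $h^{-2}\|\Phi\|^2\le C\mathcal T/(A^2L^2N)$ and $J/\beta\ge c\mathcal T/L^2$. Using (S12), we arrive at
$$\int\mathcal E'\,d^3y\le\mathcal T\left[\frac C{N^{5/3}}+\frac1{L^2}\left(\frac C{A^2N}+Ct^2N-ct\right)\right],\tag{S14}$$
with $c$ and $C$ independent of $A$ and $L$.

Choose $t=c/2CN$, so that the last two terms sum to $-c^2/4CN$. Next choose $A$ so large that $C/A^2\le c^2/8C$. Then choose $\delta$ and $s_1$, and finally $N_0$. Since $L\le2^{s_1}$, the right side of (S14) is at most $-c'\mathcal T/N$ for $N\ge N_0$.

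The same estimates bound the new kinetic term by $\int\mathcal T'\,d^3y\le C\mathcal T$. If $\beta'$ is the optimal constant for $N+1$ atoms, then $\mathcal E'\ge(1-\beta'/\beta)\mathcal T'$ for every $\mathbf y$. It follows that $\beta'/\beta\ge1+c''/N$, which is Eq. (6).

### The Efimov spectrum

Constants may now depend on $N$, $\alpha$, $w$, and $r_0$. Put $d=3N-3$ and $\rho^2=\sum_ix_i^2$.

*Monotonicity.* Differentiating and using antisymmetry gives
$$\frac{\partial\langle\kappa+G\rangle}{\partial k^2}=\frac1{2\pi^2N}\int\frac{|F-\sum_iF(\mathbf q_i\to\mathbf q_N)|^2}{D^2}\,d^{3N}q\ge0 .$$
Hence $\kappa+wG$ increases with $k$ for $w\le1$. If $w\Lambda_{N'}<1$ and $w<1$, it is strictly positive for $k>0$. The $N'$+1 system then has no bound state at unitarity.

*Separating one atom.* Up to a constant, the real-space kernel of $G_i$ is the $3N$-dimensional Green's function of $D$. It is evaluated at a point of squared length $\sum_{l\ne i}|\mathbf x_l-\mathbf x_l'|^2+x_i^2+x_i'^2$. Uniformly in $k$, therefore,
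$$|G_i(x,x')|\le C\,(|x-x'|+x_i+x_i')^{-d-1}.$$
The off-diagonal kernel of $\kappa$ is likewise bounded by $C|x-x'|^{-d-1}$.

Choose a partition $\sum_jJ_j^2=1$ that is homogeneous of degree zero and smooth away from the origin. Let $J_j$ be supported in $x_j\ge c\rho$ and symmetric in the other atoms. The localization error of an operator is its kernel multiplied by
$$\tfrac12\sum_j\{J_j(x)-J_j(x')\}^2\le\frac{C|x-x'|^2}{(\rho+\rho')^2}.$$
These errors, and also $J_jG_jJ_j$, have kernels bounded by $C|x-x'|^{1-d}(\rho+\rho')^{-2}$. The row integral is at most $C/\rho$, so these operators are bounded by $C/\rho$.

With $G_j$ omitted and $\mathbf q_j$ fixed, completing the square in $D$ turns $T_N(k)$ into $T_{N-1}(k')$ for some $k'\ge k$. Under condition (2), pick $w'\in(w,1]$ with $w'\Lambda_{N-1}\le1$. Localization then gives $\kappa+w'G\ge-C/\rho$. With $\sigma=1-w/w'>0$,
$$\kappa+wG\ge\sigma\kappa-C/\rho\qquad(k\ge0).\tag{S15}$$

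We can also add to the partition a function supported in $\rho<2$, with the others vanishing for $\rho<1$. The differential operator $-r_0\kappa^2/2$ has localization error $O((1+\rho)^{-2})$. If $r_0<0$ or $w\Lambda_N<1$, then $T_N$ is bounded below, and the same argument gives
$$T_N(k)\ge\inf\mathrm{spec}\,T_{N-1}(k)-C_k/(1+\rho).\tag{S16}$$
The last term is relatively form compact. So the spectrum of $T_N(k)$ below that of $T_{N-1}(k)$ is discrete.

*The imaginary exponent.* At $k=0$ the operator $B=-w\kappa^{-1/2}G\kappa^{-1/2}$ commutes with dilations. The Mellin transform decomposes it into hyperangular operators $B(s)$. Since $Q^{\pm1/2}BQ^{\mp1/2}$ are bounded, $B(s)$ is analytic for $|\mathrm{Im}\,s|<1/2$. In particular it is norm continuous on the real axis.

By (S15) and (S5), $B(s)\le1-\sigma+\mathcal K(s)$, where $\mathcal K(s)$ is compact and tends to zero in norm as $|s|\to\infty$. Here we use $m_\ell(s)\le C/(1+\ell+|s|)$.

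Because $w\Lambda_N>1$, the top of the spectrum of $B(s)$ exceeds 1 for some $s\neq0$. It is below 1 at large $|s|$, so it equals 1 at some $s_0\ne0$. There it is an eigenvalue, since it lies above the essential spectrum. The corresponding $F$ scales as $Q^{-(d+1)/2+is_0}=Q^{-3N/2+1+is_0}$.

*Counting the levels.* Let $r_0<0$ and $a=\infty$. By (S16) the essential spectrum of $T_N(k)$ is positive for $k>0$. The eigenvalues below it increase continuously and strictly with $k$, and $T_N(k)>0$ at large $k$. The number of bound states deeper than $k$ is thus the number of negative eigenvalues of $T_N(k)$.

For the lower bound, choose $F$ supported in a momentum shell, with $\langle\kappa+wG\rangle<0$ at $k=0$. For large $S$ the copies $F_l(q)=S^{l(d+1)/2}F(S^lq)$ have disjoint supports. Since $G\kappa^{-1}$ is bounded, their cross terms are $O(S^{-|l-l'|/2})$. Hence $\kappa+wG\le-c\kappa$ on their span.

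Changing $k$ from zero changes $\kappa$ by at most $k$. It changes each $G_i$ by at most $k$ in norm, because the absolute row integral of the difference is $\kappa(k)-\kappa(0)$. So $T_N(k)$ is negative on the span of the copies with $Ck\le S^{-l}\le c/|r_0|$. Their number is at least $c\ln(1/k)$ for small $k$.

For the upper bound, (S15) gives $T_N(k)\ge c(k+Q+Q^2)-C/\rho$. By the Birman–Schwinger principle it suffices to count the eigenvalues above 1 of $g^{1/2}m_\ell\,g^{1/2}$, where $g=CQ/(k+Q+Q^2)$. Only a fixed finite number of waves $\ell$ contribute. Each contributes at most
$$\frac1{2\pi}\int g^2\,d\ln Q\int m_\ell^2\,ds\le C\ln(1/k).$$
This proves the three statements following Eq. (2).

### Cluster energies

Here $N$ is fixed and constants do not depend on $\alpha$ or $w$. By scaling, the bottom of the spectrum of $P^2/2-\lambda V$ is $-\lambda^2\gamma_N^2/2$. We claim that
$$\inf\mathrm{spec}\,\big(\sqrt{1+P^2}-\lambda V\big)=1-\tfrac12\lambda^2\gamma_N^2\,[1+O(\sqrt\lambda)]\qquad(\lambda\to0).\tag{S17}$$
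The upper bound follows from $\sqrt{1+P^2}\le1+P^2/2$.

For the lower bound, split $\phi=\phi_<+\phi_>$ at $P=\sqrt\lambda$. The function $\sqrt{1+P^2}-1$ is at least $(1-\lambda)P^2/2$ on the low part and $\sqrt\lambda P/3$ on the high part. Hardy's inequality bounds the cross term by
$$2\lambda\|V\phi_<\|\|\phi_>\|\le C\sqrt\lambda\,\|P\phi_<\|^2+C\lambda^{3/2}\|\phi_>\|^2 .$$
Since $V\le\beta_NP$, the total contribution of $\phi_>$ is nonnegative for small $\lambda$. The low part gives (S17).

For $r_0=0$ and $\alpha\gg1/w$, use (S1) and rescale $P\to k\sqrt\alpha P$. This places $T_N(k)+1/a$ between the operators
$$k\big[(1\pm Cw)\sqrt{1+P^2}-\lambda V\big],\qquad\lambda=w\sqrt\alpha .$$
When $w\ll\lambda^2\ll1$, the bottom of the spectrum of $T_N(k)$ therefore vanishes at
$$k_Na=1+\tfrac12\lambda^2\gamma_N^2\,[1+o(1)].$$

For $w=1$ and $R_*=-r_0/2>0$, use (S1) and $\kappa\le R_*\kappa^2/\sqrt\alpha+\sqrt\alpha/R_*$. This places $T_N(k)$ between
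$$(1\pm C\alpha^{-1/2})R_*(k^2+P^2/\alpha)-V\pm C\sqrt\alpha .$$
The bottom of its spectrum vanishes at $k_N^2=(\alpha\gamma_N^2/r_0^2)[1+O(\alpha^{-1/2})]$.

In both regimes the bottom of the spectrum increases strictly with $k$, and $\gamma_N>\gamma_{N-1}$ implies $k_N>k_{N'}$ for all $N'<N$. Thus $T_{N-1}(k_N)$ is strictly positive. By (S16), zero is an isolated eigenvalue of $T_N(k_N)$. Its eigenfunction is a bound state below every breakup threshold, with the energy (9) or (10).

### References

[1] V. Efimov, Nucl. Phys. A **210**, 157 (1973).

[2] Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. **105**, 223201 (2010).

[3] B. Bazak and D. S. Petrov, Phys. Rev. Lett. **118**, 083002 (2017); arXiv:1612.09341.

[4] O. I. Kartavtsev and A. V. Malykh, J. Phys. B **40**, 1429 (2007).

[5] D. Blume, Phys. Rev. Lett. **109**, 230404 (2012).

[6] B. Bazak, arXiv:1706.05623; see also arXiv:1812.11499.

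[7] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[8] A. Tononi, J. Givois, and D. S. Petrov, arXiv:2205.01018; J. Givois, A. Tononi, and D. S. Petrov, arXiv:2310.11330.

[9] L. Pricoupenko, Phys. Rev. A **83**, 062711 (2011).

[10] A. Bulgac and V. Efimov, Sov. J. Nucl. Phys. **22**, 153 (1976); V. E. Colussi, C. H. Greene, and J. P. D'Incao, Phys. Rev. Lett. **113**, 045302 (2014).

[11] P. Nikolić and S. Sachdev, Phys. Rev. A **75**, 033608 (2007); M. Y. Veillette, D. E. Sheehy, and L. Radzihovsky, Phys. Rev. A **75**, 043614 (2007).

[12] Y. Castin and E. Tignone, Phys. Rev. A **84**, 062704 (2011).

[13] G. M. Zhislin, Trudy Moskov. Mat. Obshch. **9**, 81 (1960).

[14] U. Krengel, *Ergodic Theorems* (de Gruyter, 1985), Sec. 1.6.

[15] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).

[16] D. Yafaev, J. Funct. Anal. **168**, 121 (1999).

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
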